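\documentclass[aps,prd,11pt,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\arsinh}{arsinh}
\allowdisplaybreaks[4]

\begin{document}

\title{Exact Range of the Holographic Entanglement Temperature for a Nearly-AdS Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact range of the entanglement temperature $T_E=\Delta E/\Delta S$ of an interval on a cutoff surface in $AdS_3$. The state may be inhomogeneous and time dependent, and no expansion is made in the energy or in the cutoff. At given length and Brown-York energy, the entropy lies between two explicit functions, and every value strictly between them occurs. The upper bound on the entropy allows any bulk matter obeying the weak energy condition, and interpolates between the Bekenstein bound and the Cardy formula. The lower bound holds when there is no matter between the interval and its geodesic and the left- and right-moving energies are non-negative. It gives the optimal maximum of the temperature, which on a planar boundary tends to $1/(2\pi\ell_{AdS})$ at high energy. No maximum independent of the energy exists, and none exists if arbitrary matter is allowed.
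\end{abstract}

\maketitle

\section{Introduction}

Bekenstein \cite{Bek} argued that the energy $E$ and the size $R$ of a system limit its entropy:
\begin{equation}
S\leq 2\pi RE .\label{bek}
\end{equation}
The Ryu-Takayanagi formula \cite{RT} turns such relations into questions about geometry. With its help, Bhattacharya, Nozaki, Takayanagi and Ugajin \cite{BNTU} compared the energy and the entanglement entropy of a region with their vacuum values, and introduced the entanglement temperature
\begin{equation}
T_E=\frac{\Delta E}{\Delta S}.\label{TE}
\end{equation}
For a weak homogeneous excitation of an interval of length $l$ it equals $3/(\pi l)$. Beyond this regime, positivity of relative entropy bounds $\Delta S$ by an expression linear in the energy density \cite{Casini,BCHM}, which limits $T_E$ from below.

Momeni, Raza, Gholizade and Myrzakulov \cite{MRGM} proposed that $T_E$ is also limited from above when the boundary is placed at a large finite radius. They moved the cutoff through a thin layer of empty $AdS_3$, assigned a Tolman energy to the layer, and obtained $T_E\leq 4G_3\epsilon_\infty/\ell_{AdS}$. This estimate concerns one geometry, and $\epsilon_\infty$ is a free parameter which does not act on that geometry.

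The aim of this paper is to find all the values which the temperature can take on the same cutoff cylinder. In place of the layer ratio we use the definition (\ref{TE}), with the energy measured from the backreacted geometry. Section II fixes the entropy prescription. Section III reduces the problem to an ordinary differential equation along the interval. Section IV finds the extremal states and gives the main result, Eqs.~(\ref{upper})--(\ref{range}).

\section{Holographic Entanglement Entropy (HEE)}

We set $\ell_{AdS}=1$, so that the central charge is $c=3/(2G_3)$. The bulk is a smooth solution of $G_{ab}-g_{ab}=8\pi G_3T_{ab}$. It ends on a timelike wall with flat metric $-dt^2+dx^2$, and the subsystem is the interval $A=[0,l]$ of the cut $t=0$. Its entropy $S_A=-\mathrm{Tr}\rho_A\log\rho_A$ is computed by \cite{RT,HRT}
\begin{equation}
S_A=\frac{\mathrm{Length}(\gamma_A)}{4G_3}.
\end{equation}
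At finite cutoff, $\gamma_A$ is selected by the maximin rule \cite{Wall,SW,GMW}. One minimizes the length on each slice $\Sigma$ which ends on the cut, and then maximizes over $\Sigma$.

Let $d(x)$ be the maximin length among curves homotopic to $[0,x]$. Other homotopy classes can only lower the entropy, so $4G_3S_A\leq d(l)$. On each slice the minimal length is a 1-Lipschitz function of $x$. Hence $d$ is 1-Lipschitz too, and $d(0)=0$.

For time-dependent geometries with matter we make two regularity assumptions, for each $0<x\leq l$.
\begin{itemize}
\item[(M1)] The maximin is attained on a smooth spacelike slice by a spacetime geodesic $\gamma_x$. This geodesic meets the wall only at its ends, and is the shortest spacelike geodesic in its class.
\item[(M2)] The two ends of $\gamma_x$ are not conjugate.
\end{itemize}
The first is the usual equivalence of the maximin and extremal prescriptions \cite{Wall,SW}. The second is a non-degeneracy condition, and it allows first order transitions between competing geodesics. Neither assumption will be needed on a time-symmetric slice or for the maximum of the temperature.

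\section{Near $AdS_3$ boundary calculations: geodesics}

The vacuum is global $AdS_3$,
\begin{equation}
ds^2=-\cosh^2\rho\,d\bar t^{\,2}+d\rho^2+\sinh^2\rho\,d\phi^2 ,
\end{equation}
cut off at $\rho=\rho_0$. The wall has circumference $L=2\pi\sinh\rho_0$, which is the same in all the states we compare. We write
\begin{equation}
\kappa=\coth\rho_0,\qquad \omega=\sqrt{\kappa^2-1}=\frac{2\pi}{L},\qquad
l_*=\int_0^{\pi/2}\frac{d\chi}{\kappa-\cos\chi}=\frac{2}{\omega}\arctan e^{\rho_0}.
\end{equation}
We always take $l<l_*$. Since $L/2-1<l_*<L/2$, this includes all intervals up to half of the circle, less one AdS radius. The planar wall is the case $\kappa=1$, $l_*=\infty$. Its formulas are obtained by letting $\omega\to0$.

Now consider any state. Let $e_0,e_1$ be the unit vectors along $t,x$, and let $n$ be the outward normal of the wall. The cut is a geodesic of the wall, so
\begin{equation}
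\nabla_xe_1=-kn,\qquad \nabla_xn=ke_1+\tau e_0,\qquad \nabla_xe_0=\tau n .\label{frame}
\end{equation}
The Brown-York \cite{BY} energy and momentum densities, measured from the vacuum, are
\begin{equation}
\epsilon=\frac{\kappa-k}{8\pi G_3},\qquad j=-\frac{\tau}{8\pi G_3}.
\end{equation}
We assume that the cut is untrapped, $k>0$. For a black hole, $k=0$ means that the horizon has reached the wall, which gives the familiar maximal energy of cutoff holography \cite{MMV}. We also take $\epsilon\geq0$ on $A$, and put
\begin{equation}
\Delta E=\int_0^l\epsilon\,dx,\qquad m=\frac{8\pi G_3\Delta E}{\kappa}=\int_0^l\Big(1-\frac k\kappa\Big)dx .\label{m}
\end{equation}
An excited interval has $0<m<l$.

\subsection*{Without matter}

Suppose that $\gamma_A$ can be deformed into $A$, with fixed ends, through a region where $T_{ab}=0$. Such a region is locally $AdS_3$, so we can develop it into the quadric $\langle X,X\rangle=-1$ in $\mathbb{R}^{2,2}$. The interval becomes a curve $X(x)$, and $\gamma_A$ becomes a geodesic from $P=X(0)$ to $Q=X(l)$. Let $(f,u,w,y)$ be the scalar products of $-P$ with $(X,e_1,n,e_0)$. Equation (\ref{frame}) gives
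\begin{equation}
f'=u,\qquad u'=f-kw,\qquad w'=ku+\tau y,\qquad y'=\tau w,\label{sys}
\end{equation}
with initial value $(1,0,0,0)$ and $f^2-u^2-w^2+y^2=1$. Then
\begin{equation}
4G_3S_A=D[k,\tau],\qquad\text{where}\quad \cosh D[k,\tau]=f(l).\label{chord}
\end{equation}
In the vacuum $f=1+q$, and the geodesic length $D_0$ is given by
\begin{equation}
q(x)=\frac{1-\cos\omega x}{\omega^2},\qquad \sinh\frac{D_0(l)}{2}=\frac1\omega\sin\frac{\omega l}{2}.\label{vac}
\end{equation}

We study (\ref{sys}) for measurable profiles with values in the triangle
\begin{equation}
\mathcal U=\{(k,\tau):\ 0\leq k\leq\kappa,\ \ |\tau|\leq 1-k/\kappa\}.
\end{equation}
The condition on $\tau$ reads $\epsilon\pm\kappa j\geq0$. Small waves on the vacuum wall travel with speed $1/\kappa$, as Eq.~(\ref{wall}) below shows. The condition therefore says that the left- and right-moving energies are non-negative.

\emph{For every profile in $\mathcal U$ and $0<x<l_*$,}
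\begin{equation}
u>|y|,\qquad w\geq|y|,\qquad\text{and}\quad w>|y|\ \ \text{if}\ \int_0^xk>0 .\label{pos}
\end{equation}

To prove this, we separate the two chiralities. Direct differentiation shows that
\begin{equation}
\begin{pmatrix}f+w&u-y\\u+y&f-w\end{pmatrix}=M_+M_-^{T},\qquad M_\pm'=A_\pm M_\pm,\qquad
A_\pm=\frac12\begin{pmatrix}0&1\pm\tau+k\\1\pm\tau-k&0\end{pmatrix},
\end{equation}
with $M_\pm(0)=1$. For fixed $x$, the rows of $M_\pm(x)$ are found by solving $\dot V=VA_\pm(x-s)$ for $0\leq s\leq x$, starting from $(1,0)$ and $(0,1)$. Call the polar angles of these two row vectors $\psi_\pm/2$ and $(\pi+\chi_\pm)/2$. They obey
\begin{equation}
\dot\psi_\pm=k+(1\pm\tau)\cos\psi_\pm,\qquad \dot\chi_\pm=k-(1\pm\tau)\cos\chi_\pm,\qquad \psi_\pm(0)=\chi_\pm(0)=0 .
\end{equation}
Because $k\geq0$, $\chi_\pm$ never reaches $-\pi/2$. Because $1\pm\tau\geq k/\kappa$, we have $\dot\chi_\pm\leq\kappa-\cos\chi_\pm$ while $|\chi_\pm|<\pi/2$. So $\chi_\pm$ cannot reach $\pi/2$ before $s=l_*$. The two rows stay positively oriented, which gives $\psi_\pm<\pi+\chi_\pm<3\pi/2$.

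The difference $\delta=\psi_+-\chi_-$ is therefore less than $2\pi$, and it satisfies
\begin{equation}
\dot\delta=(1+\tau)(\cos\psi_+-\cos\chi_-)+2\cos\chi_- .
\end{equation}
The first term is a bounded multiple of $\delta$ and the second is positive, so $\delta>0$ for $s>0$. Now $u-y$ is the product of the first row of $M_+$ with the second row of $M_-$. This is a positive multiple of $\sin(\delta/2)$, and so it is positive. Exchanging the chiralities gives $u+y>0$. The remaining claims follow from $(w\pm y)'=ku\pm\tau(w\pm y)$.

\subsection*{With matter}

\emph{Let the matter obey the weak energy condition, and assume (M1) and (M2). Then, whatever the momentum density is,}
\begin{equation}
d(l)\leq D[k,0].\label{comp}
\end{equation}
In other words, at a given energy profile the empty time-symmetric geometry has the most entropy. This is a Lorentzian relative of Schur's bow lemma \cite{Schur,Ghomi}. For Riccati comparison in indefinite signature, which we use in the first step, see \cite{AH}.

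The first step is to control the geodesics near $\gamma_x$. Let $r$ be the arc length on $\gamma_x$ from the left endpoint, and let $v$ be the unit tangent. Write $\mathcal R\nu=\mathrm{Riem}(\nu,v)v$ for $\nu$ normal to $v$. If $\nu$ is a unit spacelike normal, and $\nu_*$ is the unit timelike vector orthogonal to $v$ and $\nu$, then in three dimensions
\begin{equation}
\langle\mathcal R\nu,\nu\rangle=G_{ab}\nu_*^a\nu_*^b=-1+8\pi G_3T_{ab}\nu_*^a\nu_*^b\geq-1 .\label{wec}
\end{equation}
Take parallel null normals $\nu_\pm$ with $\langle\nu_+,\nu_-\rangle=1$. The infinite boost limit of (\ref{wec}) gives $\langle\mathcal R\nu_\pm,\nu_\pm\rangle\geq0$.

Before the first conjugate point, the normal Jacobi fields which vanish at $r=0$ satisfy $\dot J=BJ$. Here a dot means $d/dr$, and $B$ is the Hessian of $r$. It obeys $\dot B+B^2+\mathcal R=0$ and $B=1/r+O(r)$. For $B_\pm=\langle B\nu_\pm,\nu_\pm\rangle$ and $b=\langle B\nu_+,\nu_-\rangle$ we get
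\begin{equation}
\dot B_\pm+2bB_\pm\leq0,\qquad \dot b=-b^2-B_+B_--\langle\mathcal R\nu_+,\nu_-\rangle .
\end{equation}
Hence $B_\pm\leq0$, and $b$ is bounded above away from $r=0$.

Let $\nu=(e^\eta\nu_++e^{-\eta}\nu_-)/\sqrt2$ be the normal to $\gamma_x$ inside its maximin slice $\Sigma$, and let $B_\nu=\langle B\nu,\nu\rangle$. By the Gauss equation, the curvature of $\Sigma$ along $\gamma_x$ is $K_\Sigma=\langle\mathcal R\nu,\nu\rangle+\dot\eta^2$. With $\nu_*=\partial_\eta\nu$, the Riccati equation gives
\begin{equation}
\dot B_\nu+B_\nu^2+K_\Sigma=\big(\langle B\nu,\nu_*\rangle+\dot\eta\big)^2\geq0 .
\end{equation}
Thus $B_\nu\geq\dot J_\Sigma/J_\Sigma$, where $\ddot J_\Sigma+K_\Sigma J_\Sigma=0$, $J_\Sigma(0)=0$ and $\dot J_\Sigma(0)=1$. Since $\gamma_x$ minimizes length in $\Sigma$, $J_\Sigma>0$ for $0<r<d$. So
\[
B_\nu=b+\tfrac12\big(e^{2\eta}B_++e^{-2\eta}B_-\big)
\]
is locally bounded below, while each of its terms is bounded above. Therefore $B$ cannot diverge at any $0<r<d$. Together with (M2), this excludes conjugate points in $(0,d]$.

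Now take the Jacobi field $J=J^+\nu_++J^-\nu_-$ with $J(0)=0$ and $J(d)=\nu$. Its components obey $\dot J^\pm=bJ^\pm+B_\mp J^\mp$. Since $B_\pm\leq0$, both stay positive when we integrate backwards from $r=d$. So $J$ is spacelike on $(0,d]$. If $\eta_J$ is its boost angle, the Jacobi equation and (\ref{wec}) give
\[
\frac{d^2|J|}{dr^2}\leq(1-\dot\eta_J^2)|J|\leq|J| .
\]
Sturm comparison with $\sinh r$ yields
\begin{equation}
B_\nu(d)=\frac{d\log|J|}{dr}\Big|_{r=d}\leq\coth d .\label{hess}
\end{equation}

The second step is to move the right endpoint. There we can write $v=\cos\alpha\,e_1+\sin\alpha\,n_\Sigma$, where $n_\Sigma$ is the outward normal of the cut in $\Sigma$. This vector is a boost of $n$, so $\langle n,n_\Sigma\rangle\geq1$. The cut is thus strictly convex in $\Sigma$, and $\gamma_x$ cannot arrive tangentially. Hence $0<\alpha<\pi$.

By (M2), $\gamma_x$ belongs to a smooth family of geodesics whose right ends move along the cut. By (M1), their length $\bar d$ satisfies $\bar d\geq d$, with equality at $x$. At that point, (\ref{frame}) and (\ref{hess}) give
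\begin{equation}
\bar d\,'=\cos\alpha,\qquad \bar d\,''=B_\nu\sin^2\alpha-k\langle v,n\rangle\leq\coth d\,\sin^2\alpha-k\sin\alpha .\label{barrier}
\end{equation}
Such an upper support exists at every $x\in(0,l)$, so $d$ is locally semiconcave. Its second derivative is a measure whose singular part is non-positive, and whose density obeys the bound (\ref{barrier}). Also $d'=\cos\alpha$ almost everywhere.

For $0<p<1$ put $\alpha_p=\arccos(p\,d')$. The chain rule gives
\[
\alpha_p'\geq\frac{p\sin\alpha}{\sin\alpha_p}\,(k-\coth d\,\sin\alpha).
\]
The prefactor lies in $[0,1]$ and tends to one almost everywhere as $p\to1$. Therefore, as measures,
\begin{equation}
\alpha'\geq k-\coth d\,\sin\alpha,\qquad d'=\cos\alpha .\label{ineq}
\end{equation}

The last step is to integrate (\ref{ineq}). Consider the curve with profile $(k,0)$, which lies in a hyperbolic plane, and write $D=D[k,0]$. Let $(\tilde f,\tilde u,\tilde w,\tilde y)$ be the solution of (\ref{sys}) which equals $(1,0,0,0)$ at $x=l$. Applying (\ref{pos}) to the reversed curve, we can write
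\[
(\tilde f,\tilde u,\tilde w,\tilde y)=(\cosh\tilde d,\,-\sinh\tilde d\cos\tilde\alpha,\,\sinh\tilde d\sin\tilde\alpha,\,0),\qquad 0\leq\tilde\alpha<\pi/2 .
\]
In particular $\tilde d\,'=-\cos\tilde\alpha<0$, so $\tilde d\leq D$. Define
\begin{equation}
\Phi=\cosh d\cosh\tilde d+\sinh d\sinh\tilde d\,\cos\big(\min\{\alpha+\tilde\alpha,\pi\}\big).
\end{equation}
It tends to $\cosh D$ as $x\to0$ and to $\cosh d(l)$ as $x\to l$. It is a non-increasing $C^1$ function of $\alpha$, so any excess in (\ref{ineq}), including a jump, can only lower it. There are two cases for the rest of $\Phi'$.

Where $\alpha+\tilde\alpha\leq\pi$, $\Phi$ is the pairing $f\tilde f-u\tilde u-w\tilde w$ evaluated on $(\cosh d,\sinh d\cos\alpha,\sinh d\sin\alpha)$. With equality in (\ref{ineq}) this triple solves (\ref{sys}), which conserves the pairing. So $\Phi'\leq0$ there.

Where $\alpha+\tilde\alpha>\pi$, we have $\Phi=\cosh(d-\tilde d)$ and $(d-\tilde d)'=\cos\alpha+\cos\tilde\alpha<0$. If $\Phi>\cosh D$, then $\tilde d\leq D$ forces $d>\tilde d$, and again $\Phi'\leq0$.

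Thus $\Phi$ never jumps upwards and cannot increase while it exceeds $\cosh D$. This proves (\ref{comp}).

In two cases (\ref{ineq}) needs no regularity assumption. On a time-symmetric slice, $d$ is a Riemannian distance and $K_\Sigma\geq-1$. Following Calabi \cite{Calabi}, we move the base point a distance $r_0$ along $\gamma_x$ and add $r_0$ to the distance measured from it. This gives a smooth upper support obeying (\ref{barrier}) with $\coth(d-r_0)$, and we let $r_0\to0$. Without matter, and for a profile in $\mathcal U$ with $k>0$, we take $\cosh d=f$. Then (\ref{ineq}) follows from $f''=f-kw$ and $w\geq\sqrt{w^2-y^2}=\sinh d\sin\alpha>0$.

\section{Near $AdS_3$ boundary calculations: temperature}

Two extremal problems remain, both at fixed $l$ and $m$. In class I we minimize $D[k,\tau]$ over all profiles in $\mathcal U$. In class II we maximize $D[k,0]$ over $0\leq k\leq\kappa$. The admissible sets are weak-$*$ compact, and weak-$*$ convergence of the coefficients in (\ref{sys}) gives uniform convergence of the solutions. So both extrema exist.

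As above, tildes denote the solution of (\ref{sys}) which equals $(1,0,0,0)$ at $x=l$. We abbreviate $[uw]=u\tilde w-w\tilde u$, and similarly for the other pairs, and define
\begin{equation}
z=[uw],\qquad z_\pm=[uw]\pm[fy],\qquad \zeta_\pm=[fw]\pm[uy],\qquad h_\pm=[uf]\pm[wy].
\end{equation}
From (\ref{sys}) we find
\begin{gather}
z_\pm'=(1\pm\tau)\zeta_\pm,\qquad \zeta_\pm'=(1\pm\tau)z_\pm-kh_\pm,\qquad h_\pm'=k\zeta_\pm,\label{minors}\\
\zeta_\pm^2+h_\pm^2-z_\pm^2=\sinh^2D .\label{norm}
\end{gather}
At both ends of $A$ we have $z=0$ and $h_+=h_->0$, and $h_\pm(l)=u(l)$. Equation (\ref{pos}) for the reversed curve gives $-\tilde u\geq|\tilde y|$ and $\tilde w\geq0$. Hence
\begin{equation}
z=u\tilde w+w|\tilde u|\geq\big|[wy]\big| .\label{zpos}
\end{equation}

We use Pontryagin's principle \cite{PMP}, which has also been applied to other problems on hyperbolic curves with bounded curvature \cite{Drach}. The adjoint vector for the cost $f(l)$ is $(\tilde f,-\tilde u,-\tilde w,\tilde y)$. With a multiplier $\lambda$ for the constraint (\ref{m}), the Hamiltonian is
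\begin{equation}
H=[uf]+\tau[wy]+k(\lambda-z).\label{H}
\end{equation}
The principle states that a minimizing (maximizing) profile minimizes (maximizes) $H$ over the allowed values of $(k,\tau)$ at almost every $x$, and that the extremal value of $H$ is independent of $x$. The abnormal case $H=\lambda k$ would force $k\equiv0$ or $k\equiv\kappa$, and is excluded by $0<m<l$.

\subsection*{Class I}

The minimum of (\ref{H}) is taken at a vertex of $\mathcal U$, so
\begin{equation}
H_0=\min\Big\{h_+,\ h_-,\ \tfrac12(h_++h_-)+\kappa(\lambda-z)\Big\}
\end{equation}
is constant. On a set of positive measure $k<\kappa$, and there one of the first two entries is minimal. At such a point, (\ref{zpos}) gives $\kappa\lambda\geq\kappa z-|[wy]|\geq0$. So $\lambda\geq0$, and $h_\pm=H_0$ at both ends of $A$. In particular $H_0=u(l)$. By (\ref{norm}) and (\ref{pos}),
\begin{equation}
h_\pm=H_0\quad\Longrightarrow\quad\zeta_\pm^2\geq\sinh^2D-u(l)^2=w(l)^2-y(l)^2>0 .\label{gap}
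\end{equation}

On the set where $h_+=H_0$ we have $k\zeta_+=h_+'=0$ almost everywhere, and so $k=0$. The same holds where $h_-=H_0$. On the remaining open set $O$ only the third entry is minimal, so $(k,\tau)=(\kappa,0)$.

The set $O$ is a single interval. Indeed, let $x_2$ be the right end of one of its components, and suppose for definiteness that $h_+(x_2)=H_0$. Then $\zeta_+(x_2)\leq0$, and (\ref{gap}) makes this strict. As long as $\zeta_+<0$, the function $h_+$ cannot increase, so it stays at its minimum $H_0$. In turn, (\ref{gap}) keeps $\zeta_+$ away from zero. Hence $h_+=H_0$ on $[x_2,l]$, and no other component lies to the right.

The minimizer thus has $k=0$ on two end segments, of lengths $m_1+m_2=m$, and is the vacuum between them. The value of $\tau$ on the end segments does not affect $f(l)$. Put
\[
\mathsf s=\frac1\omega\sin\frac{\omega(l-m)}2,\qquad \mathsf c=\cos\frac{\omega(l-m)}2 .
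\]
Solving (\ref{sys}) on the three pieces gives
\begin{align}
f(l)&=(1+2\mathsf s^2)\cosh m_1\cosh m_2+2\mathsf{s}\mathsf{c}\sinh m+(2\mathsf c^2-1)\sinh m_1\sinh m_2\nonumber\\
&=1+2\Big(\mathsf s\cosh\frac m2+\mathsf c\sinh\frac m2\Big)^2+\kappa^2\mathsf s^2\big[\cosh(m_1-m_2)-1\big].
\end{align}
This is smallest for $m_1=m_2$. The minimal length $D_-(l,m)$ is therefore given by
\begin{equation}
\text{class I}:\quad\sinh\frac{D_-}{2}=\frac1\omega\sin\frac{\omega(l-m)}2\,\cosh\frac m2+\cos\frac{\omega(l-m)}2\,\sinh\frac m2 .\label{Dminus}
\end{equation}

\subsection*{Class II}

Here $\tau=y=\tilde y=0$ and $h_+=h_-=h$. Equation (\ref{minors}) becomes $z''=z-kh$, with $z$ of class $C^1$. The principle gives $k=\kappa$ where $z<\lambda$ and $k=0$ where $z>\lambda$. It also says that $h+\kappa\max\{\lambda-z,0\}$ is constant.

Since $k\not\equiv0$ and $z\geq0$, we have $\lambda\geq0$. Where $z>\lambda$ we would have $z''=z>0$, which is impossible near the maximum of $z$. So $z\leq\lambda$ everywhere, and $h=h(0)+\kappa z>0$. Moreover $\lambda>0$, because $z\equiv0$ would imply $k\equiv0$. Where $z<\lambda$,
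\begin{equation}
z''=-\omega^2z-\kappa h(0)<0 .
\end{equation}
Hence $z$ cannot dip below $\lambda$ and return to it. The set $z=\lambda$ is one interval, and it has positive length because $m>0$.

At a distance $s$ outside this interval, $z=\lambda-[\omega^2\lambda+\kappa h(0)]\,q(s)$. The function $q$ increases on $[0,l]$, and $z$ vanishes at both ends of $A$. So the two end segments have the same length $a$, with $\lambda=[\omega^2\lambda+\kappa h(0)]\,q(a)$. In the middle $z''=0$, and $k$ takes the constant value
\begin{equation}
k_1=\frac{\lambda}{h(0)+\kappa\lambda}=\frac{\kappa q(a)}{1+q(a)} .
\end{equation}
The constraint (\ref{m}) becomes $m=(l-2a)/(1+q(a))$, which has a unique root $a\in(0,l/2)$.

To evaluate the length, note that $z$ is the determinant of $X,P,Q$ in $\mathbb{R}^{2,1}$, up to sign. Thus $z/\sinh D$ is the hyperbolic sine of the distance from $X$ to the geodesic $PQ$. The middle piece runs at a constant distance $r_1$ from this geodesic, with $\tanh r_1=k_1$. Its projection on the geodesic has length
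\[
(l-2a)\sqrt{1-k_1^2}=m\sqrt{1+q'(a)^2}=m\cosh\frac{D_0(2a)}2 .
\]
A translation by this amount along the geodesic joins the two end pieces into one vacuum arc of length $2a$. The maximal length $D_+(l,m)$ is therefore
\begin{equation}
\text{class II}:\quad D_+=D_0(2a)+m\cosh\frac{D_0(2a)}2,\qquad l=2a+m\cosh D_0(a).\label{Dplus}
\end{equation}

\subsection*{The range of the temperature}

We check that these profiles can be approached by actual geometries. Both extremizers, with $\tau=0$, are $L^1$ limits of smooth profiles with $0<k<\kappa$ and the same $m$. These smooth profiles form a convex set on which $D$ is continuous. So they give every value in $(D_-,D_+)$.

Each of them defines an arc in the hyperbolic plane. For $\kappa=1$, extend $k$ to the whole line with $0<k\leq1$. The resulting curve is embedded and bounds a convex domain. For $\kappa>1$, the inequalities $u>0$ and $z\geq0$ show that the arc and its chord bound a convex region with two acute corners. The tangent rays which continue the arc beyond the chord never meet. We can therefore complete the arc between these rays to a smooth strictly convex closed curve of any length greater than $l+D$. The length $L>2l$ is one of these.

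In both cases the convex domain is a time-symmetric slice without matter, and $\gamma_A$ is the chord. A flat wall through its boundary is determined by the Gauss-Codazzi equations
\begin{equation}
\partial_tk+\partial_x\tau=0,\qquad \partial_t\tau+\partial_x\frac{\tau^2-1}{k}=0 .\label{wall}
\end{equation}
They are strictly hyperbolic, with speeds $(\tau\pm1)/k$, so the wall exists near $t=0$.

Combining this with (\ref{chord}) and (\ref{comp}), we reach the main result.

\medskip
\emph{Let $A$ be an interval of length $l<l_*$ on an untrapped cut, with $\epsilon\geq0$ on $A$ and $m=8\pi G_3\Delta E/\kappa>0$. Let $D_0$, $D_-$ and $D_+$ be given by (\ref{vac}), (\ref{Dminus}) and (\ref{Dplus}).}

\emph{(a) If the matter obeys the weak energy condition, and either the slice is time symmetric or (M1) and (M2) hold, then}
\begin{equation}
4G_3S_A\leq D_+(l,m).\label{upper}
\end{equation}

\emph{(b) If $\gamma_A$ is homotopic to $A$ through a region without matter, and $|j|\leq\epsilon/\kappa$ on $A$, then}
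\begin{equation}
D_-(l,m)\leq4G_3S_A\leq D_+(l,m),\label{both}
\end{equation}
\emph{and the entanglement temperature satisfies}
\begin{equation}
\boxed{\ \frac{\kappa m}{2\pi\,[D_+(l,m)-D_0(l)]}\ \leq\ T_E\ \leq\ \frac{\kappa m}{2\pi\,[D_-(l,m)-D_0(l)]}\equiv T_E^{Max}\ }\label{range}
\end{equation}

\emph{(c) For every cutoff and every $0<m<l<l_*$, each value strictly between these bounds occurs in a smooth solution without matter. None of the bounds can be improved.}
\medskip

It remains to see that the denominators in (\ref{range}) are positive. The same calculation gives a maximum which does not involve $l$. Put $\theta=\tanh(m/2)$ and $N=\mathsf c-\omega^2\mathsf s\theta$. Differentiating (\ref{Dminus}) and using $N^2+\omega^2(\mathsf s+\mathsf c\theta)^2=1+\omega^2\theta^2$, we get
\begin{equation}
\frac{\partial D_-}{\partial l}=g(N),\qquad D_0'(l)=g\Big(\cos\frac{\omega l}2\Big),\qquad g(N)=\frac{\omega N}{\sqrt{\kappa^2-N^2}} .
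\end{equation}
With $\varphi=\arctan(\omega\theta)\leq\omega m/2$ we have
\[
N=\frac{\cos[\omega(l-m)/2+\varphi]}{\cos\varphi}\geq\cos\frac{\omega l}2 .
\]
Since $g$ increases, $D_--D_0$ is non-decreasing in $l$. This extends to $\kappa=1$ by continuity. At $l=m$ the difference equals $m-D_0(m)\geq m-2\arsinh(m/2)>0$. Hence $\Delta S>0$ in case (b), and
\begin{equation}
T_E\leq\frac{\coth\rho_0}{2\pi\ell_{AdS}}\Big[1-\frac2m\arsinh\frac m2\Big]^{-1},\qquad m=8\pi G_3\Delta E\tanh\rho_0 ,\label{ceiling}
\end{equation}
where we have restored the AdS radius. On the planar wall, (\ref{ceiling}) is the exact supremum over all lengths, and it tends to $1/(2\pi\ell_{AdS})$ for $G_3\Delta E\gg1$. Equations (\ref{range}) and (\ref{ceiling}) take the place of the bound of \cite{MRGM}. They contain no free parameter and hold at every value of the cutoff.

The maximum has to depend on the energy. At fixed $l$, Eq.~(\ref{Dminus}) gives $D_--D_0=O(m^2)$, so $T_E^{Max}$ diverges as $\Delta E\to0$. A restriction on the matter is necessary as well. Consider the time-symmetric slice
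\begin{equation}
ds^2=\frac{dR^2}{1+R^2-M(R)}+R^2d\phi^2,\qquad R\leq\sinh\rho_0 ,
\end{equation}
where $M$ rises from zero to a fixed $M_0<\cosh^2\rho_0$ in a thin layer below the wall. Its curvature is $-1+M'/(2R)\geq-1$, so it describes a shell of dust. As the layer shrinks, $\Delta E$ stays fixed while the distances decrease to their vacuum values. Thus $T_E\to\infty$.

The other side of (\ref{range}) strengthens the Bekenstein bound. Differentiating (\ref{Dplus}) gives
\begin{equation}
\frac{\partial D_+}{\partial m}=\frac{\kappa^2q(a)}{\sqrt{1+q'(a)^2}}=\kappa\sinh r_1 .
\end{equation}
This decreases as $m$ grows, so $D_+$ is strictly concave in the energy. Its tangent at $m=0$ gives the finite cutoff form of (\ref{bek}):
\begin{equation}
\Delta S\leq2\pi R_{\rm eff}\,\Delta E,\qquad R_{\rm eff}=\frac{\kappa\,q(l/2)}{\cosh[D_0(l)/2]} .
\end{equation}
To remove the cutoff on the plane, let $l\to\infty$ with $l\Delta E$ fixed. With $\xi=l/a$, the equation for $a$ becomes $lm=2\xi(\xi-2)$, and (\ref{upper}) becomes
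\begin{equation}
\Delta S\leq\frac c3\Big(\xi-2-\log\frac\xi2\Big),\qquad \xi=1+\sqrt{1+\frac{6\pi l\Delta E}{c}} .\label{cft}
\end{equation}
At low energy the right side is $\pi l\Delta E/2$. At high energy it approaches the Cardy entropy $\sqrt{2\pi c\,l\Delta E/3}$ to leading order.

Part (a) also extends to energy densities of both signs. Inequality (\ref{ineq}) remains true when $k$ is replaced by $\min\{k,\kappa\}$. So (\ref{upper}) holds with $\Delta E$ replaced by $\int_A\max\{\epsilon,0\}\,dx$.

We now compare with earlier results. For $\epsilon\geq0$, positivity of relative entropy with respect to the vacuum gives $\Delta S\leq\pi l\Delta E/2$ \cite{Casini,BCHM}. Equation (\ref{cft}) is strictly stronger at every positive energy. Braunstein and Wang \cite{BW} found the exact range of the modular energy at given total energy in a chiral CFT. Their result covers quantum states outside our setting, but the entropy bound which follows from it grows linearly at high energy. Karmoudi and Daoud \cite{KD} obtained sharp energy costs for entropy pulses along a null line from the quantum null energy condition, without a cutoff. Our inequality (\ref{ineq}) is a spacelike, finite cutoff counterpart of that condition \cite{KL,Ecker}.

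For a given solution without matter the entropy is known, both at infinity \cite{SY} and in $T\bar T$ deformed $AdS_3$ \cite{CCH,HS}, and we claim no novelty for (\ref{chord}). The first law for thermal states at finite cutoff was studied in \cite{JPSW}. In the limit (\ref{cft}), the class II problem reduces to a classical type of extremal problem for Hill's equation, where potentials that are constant on a middle interval are familiar \cite{Talenti,Essen}. To our knowledge, the comparison (\ref{comp}) and the optimal bounds (\ref{upper})--(\ref{range}) are new.

\section{Discussion}

We have found the exact range of the entropy, and hence of the entanglement temperature, for an interval of given energy on a cutoff boundary of $AdS_3$. The coldest states have a uniform energy density in the middle of the interval and vacuum near its ends. Neither momentum nor matter obeying the weak energy condition can make them colder. The hottest states put their energy at the two ends, at the largest density which the wall admits. That limiting density is the reason why a finite cutoff produces a maximal temperature. When the cutoff is removed at fixed $l\Delta E$, $T_E$ is no longer bounded in units of $1/l$.

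A first order transition below the maximal temperature was suggested in \cite{MRGM}. The extremal entropies found here show no such transition, since $D_\pm$ are analytic for $0<m<l$. Transitions between competing geodesics can occur in individual states with matter. They appear as upward jumps of $\alpha$ in (\ref{ineq}), and are covered by the bound (\ref{upper}).

The results are classical in the bulk, so they hold at leading order in $c$. On the cylinder we have not treated intervals with $l\geq l_*$, and for time-dependent matter we have assumed (M1) and (M2). The proof uses the fact that in three dimensions the Einstein tensor determines the whole curvature, so higher dimensions will need a different argument.

\end{document}
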